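\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\dd}{{\rm d}}

\title{Statistical models for the growth of companies of finite age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Wyart and Bouchaud, a company is a sum of independent sectors whose sizes have a Pareto tail of exponent $1<\mu<2$. All moments of the growth rate of order $q>\mu$ then decay with the same power of the company size, which recent data contradict. We solve a larger class of models, containing theirs, in which sectors have their own dynamics and cannot be older than the company. We obtain rigorously the scaling exponent of every moment, and the exact condition under which the Wyart--Bouchaud exponent $\beta=(\mu-1)/2$ holds for company size exponents $\alpha\le1$. When this condition fails there is a multiscaling phase, in which $\beta$ can take any value between $(\mu-1)/2$ and $(\mu-1)/\mu$. We compute exact amplitudes, including those of the original model. For weak sector noise we find a non Gaussian scaling distribution with all moments finite. We compare these results with the empirical objections to granular models.
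\end{abstract}

\section{Introduction}

Large companies grow more steadily than small ones, but only slightly so. The standard deviation of the growth rate $r$ falls with the size $S$ as $S^{-\beta}$ with $\beta\approx0.18$, and the rescaled growth rate is far from Gaussian \cite{Stanley}. Independent parts of comparable size would give $\beta=1/2$. Sutton obtained $\beta=1/4$ from random partitions \cite{Sutton}. Wyart and Bouchaud took sectors with a Pareto distribution of exponent $1<\mu<2$, and found $\beta=(\mu-1)/2$ and a L\'evy stable scaling function \cite{WB}. Gabaix showed that the {\it typical} volatility of such a `granular' object decays with the larger exponent $(\mu-1)/\mu$ \cite{Gabaix}.

The most complete analysis of these models that we know of is by Moran, Secchi and Bouchaud \cite{MSB} (see \cite{MR} for a review). They refined the predictions and found three conflicts with data on US companies. The higher moments of the volatility do not share one scaling exponent. The rescaled volatility has a much thinner tail than predicted. Finally, growth rates remain non Gaussian after division by the volatility of each company. They regard these conflicts as a challenge to the granular hypothesis itself.

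We show here that none of the three predictions follows from independence and Pareto sizes alone. We let the sectors be created during the life of the company and then evolve at random. If the $q$-th moment of the size of a sector grows at rate $\varphi(q)$, in units of the expansion rate of the company, then $\mu$ solves $\varphi(\mu)=1$. Our main result, Eqs.~(\ref{main})--(\ref{zetainf}), gives the decay exponent $\zeta(q)$ of every moment of $r$ in terms of $\varphi$. It contains the exponents of \cite{WB,Gabaix,MSB} as special cases. When $\varphi'(\mu)<1$ it gives a new regime, in which $\zeta(q)=q-\varphi(q)$ over a range of $q>\mu$.

The ingredients of the model are classical. That exponential entry and proportional growth produce Pareto laws goes back to Yule and Simon \cite{Simon}, and for geometric Brownian motion see Reed \cite{Reed}. Companies with a growing number of Gibrat units were studied in \cite{Fu,Riccaboni}. There the unit sizes are taken log-normal with a fixed width, and $\beta$ crosses over to $1/2$ at large sizes. Sums of geometric L\'evy processes of {\it equal} ages are versions of the Random Energy Model \cite{REM,BBM,Kabluchko}, and the saturation of $\zeta(q)$ found below is analogous to the `pre-freezing' of participation ratios in such models \cite{Fyodorov}.

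\section{The static model}

In the model of \cite{WB}, a company has $K$ sectors, with a weight ${\cal Q}(K)\propto K^{-1-\alpha}$ at large $K$. Their sizes $s_i$ are independent, with $\P(s_i>s)=(s_0/s)^\mu$ for $s>s_0$. Each sector receives an independent shock $\eta_i$, and one defines
\be\label{def}
S=\sum_i s_i,\quad R=\sum_i s_i\eta_i,\quad Z=\Big(\sum_i s_i^2\Big)^{1/2},\quad r=\frac RS,\quad \sigma=\frac ZS .
\ee
We keep these definitions throughout. The $\eta_i$ are identically distributed and independent of the sizes, with mean $0$, variance $1$ and all moments finite. Thus $\sigma\le1$ is the volatility of a given company. We always assume $1<\mu<2$ and $0<\alpha<\mu$, and we set
\be
\beta_0=1-1/\mu .
\ee

The largest sector is typically of order $S^{1/\mu}$, which gives $\sigma\approx S^{-\beta_0}$. With probability of order $S^{1-\mu}$, however, one sector holds a finite share of the company. For $\alpha>1$ this probability is raised to $S^{\alpha-\mu}$ by companies with few sectors \cite{MSB}. These rare companies dominate all moments of order $q>\mu$, which is why the exponent does not depend on $q$.

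This argument needs the Pareto law to hold, inside a company of size $S$, up to $s\approx S$. But random growth fills its tail slowly \cite{GLLM}, in a time proportional to $\ln s$. A company that grows at a steady rate has an age proportional to $\ln S$. The two times are of the same order, so the age can affect the exponents.

\section{A model with finite age}

\subsection{Definition of the model}

A company founded at time $0$ opens sectors according to a Poisson process of rate $ce^\tau$, $\tau\ge0$. This fixes the unit of time. It is observed at an independent age $T$, with $\P(T>t)=e^{-\alpha t}$. Sectors evolve independently, and a sector of age $a$ has a random size $s(a)\ge0$. We write $\P_t$ and $\E_t$ for conditioning on $T=t$. Under $\P_t$ the sizes form a Poisson process of intensity
\be\label{nt}
n_t(\dd s)=c\int_0^t\dd a\,e^{t-a}\,\P(s(a)\in\dd s).
\ee
As $t\to\infty$, $n_t/(ce^t)$ increases to the distribution $p(\dd s)=\int_0^\infty\dd a\,e^{-a}\P(s(a)\in\dd s)$. Extending the integral in (\ref{nt}) to infinity would give a static model with a priori law $p$. The two models differ only by the sectors older than the company, whose average number is $c$.

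The sector dynamics enters through a continuous convex function $\varphi$, defined on an interval $J=[0,\theta_{\max})$ with $\theta_{\max}\le\infty$, and such that $\varphi(0)\le0$. We make two assumptions.
\begin{itemize}
\item[(H1)] For $0<\theta\in J$ and $\epsilon>0$, one has $\E\,s(a)^\theta\le Ce^{(\varphi(\theta)+\epsilon)a}$ for all $a\ge0$.
\item[(H2)] For $y,a>0$, the quantity $I(y,a)=\sup_{\theta\in J}[\theta y-a\varphi(\theta)]$ is finite, and $\P(s(aL)>e^{yL})\ge e^{-L[I(y,a)+o(1)]}$ as $L\to\infty$, locally uniformly in $a$.
\end{itemize}
We define $\mu=\sup\{\theta\in J:\varphi(\theta)<1\}$. Constants $C$ may depend on the parameters and on $\theta,\epsilon,q$, but never on ages or sizes. The sign $\sim$ means that the ratio tends to one. There are three main examples.

{\it Static sectors.} If $s(a)$ has the Pareto law of Section 2 for all $a$, then $J=[0,\mu)$, $\varphi=0$ and $I=\mu y$. The number of sectors is Poisson with mean $c(e^T-1)$, and has tail exponent $\alpha$. This is the model of \cite{WB}.

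{\it Gibrat sectors.} Let $\ln s(a)$ be a Brownian motion started at $0$, with variance $v>0$ per unit time and drift $m=1/\mu-v\mu/2$. Then $\E\,s(a)^\theta=e^{a\varphi(\theta)}$ with
\be\label{phiG}
\varphi(\theta)=\frac\theta\mu+\frac v2\,\theta(\theta-\mu),
\ee
and (H2) is the Gaussian tail estimate. The moments of $p$ are $1/(1-\varphi(\theta))$. Inverting this rational function shows that $p$ is exactly Pareto for $s>1$, with exponent $\mu$ and $s_0^\mu=1/(1+v\mu^2/2)$ \cite{Reed}. By Cram\'er's theorem, (H1) and (H2) also hold, with the corresponding $\varphi$, if one adds bounded jumps to $\ln s$ or closes sectors at a constant rate.

{\it Redistribution.} The dynamics that motivated \cite{WB} reads, in its mean-field form \cite{BM}, $\dd s=\gamma(1-s)\dd a+\sqrt v\,s\,\dd B$ (It\^o), with $s(0)=1$. Its solution is
\[
s(a)=e^{X(a)}+\gamma\int_0^a\dd b\,e^{X(a)-X(b)},\qquad X(a)=\sqrt v\,B(a)-(\gamma+v/2)a .
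\]
Minkowski's inequality and $\E\,s(a)=1$ give (H1) with $\varphi=\max(0,\,v\theta(\theta-1)/2-\gamma\theta)$. They also show that some moment of order larger than one is bounded, so that $\P(s(a)>1/2)$ is bounded below. Then (H2) follows from $s(a)\ge s(a-b)e^{X(a)-X(a-b)}$, on optimizing the Gaussian tail over $b\le a$.

\subsection{Distribution of company sizes}

Let $\Phi=\max(\varphi,1)$. Convexity and $\varphi(0)\le0$ imply that $\varphi(\theta)/\theta$ is non decreasing. Hence $\varphi(\theta)\le\theta/\mu$ for $\theta<\mu$, and $\Phi(\theta)\ge\theta/\mu$ on $J$. From (H1),
\be\label{mom}
\int s^\theta n_t(\dd s)\le Ce^{(\Phi(\theta)+\epsilon)t}\qquad(\theta\in J),
\ee
where one may take $\epsilon=0$ if $\theta<\mu$. Let $\langle s\rangle$ be the mean of $p$, and put
\be
A=c\langle s\rangle,\qquad M=Ae^t .
\ee
Then $\E_tS\le M$ and $\E_tS\sim M$.

We use the von Bahr--Esseen and Rosenthal inequalities \cite{ineq} in their Poisson form. For $1\le\theta\le2$, both $\E_tZ^\theta$ and $\E_t|S-\E_tS|^\theta$ are at most $C\int s^\theta n_t$. For $\theta>2$ one must add the term $C(\int s^2n_t)^{\theta/2}$. This term also obeys (\ref{mom}), because $\Phi(2)=\varphi(2)\le2\varphi(\theta)/\theta$. Therefore
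\be\label{ros}
\E_tZ^\theta+\E_t|S-\E_tS|^\theta\le Ce^{(\Phi(\theta)+\epsilon)t}\qquad(1\le\theta\in J),
\ee
again with $\epsilon=0$ if $\theta<\mu$.

Downward fluctuations are much rarer. One has $\E_te^{-\lambda S}=\exp[-\int(1-e^{-\lambda s})n_t(\dd s)]$. For a small fixed $\lambda>0$ and large $t$ the integral exceeds $3\lambda M/4$, so that
\be\label{low}
\P_t(S\le M/2)\le e^{-\lambda M/4}.
\ee

Now take $\max(1,\alpha)<\theta<\mu$ in (\ref{ros}). It shows that $S/M\to1$ in probability. It also gives $\P_t(S>x)\le Cx^{-\theta}e^t$ when $M\le(1-\epsilon)x$, and the integral of this bound against $\alpha e^{-\alpha t}\dd t$ over that range is $o(x^{-\alpha})$. Since $\epsilon$ is arbitrary, the events $\{S>x\}$ and $\{Ae^T>x\}$ differ by a set of probability $o(x^{-\alpha})$. In particular,
\be\label{size}
\P(S>x)\sim(A/x)^\alpha .
\ee

\subsection{Conditional distribution of sector sizes}

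Let $t=uL+O(1)$ and $0<a<u$. Keeping in (\ref{nt}) only the ages between $aL$ and $aL+1$, we get from (H2)
\be\label{count}
n_t(s>e^{yL})\ge e^{L[u-a-I(y,a)-o(1)]}.
\ee

We shall optimize such bounds with Sion's minimax theorem \cite{Sion}. It allows us to exchange a supremum over $\theta\in J$ with a minimum over a compact convex set, for a continuous function that is concave in $\theta$ and affine in the other variables. By convexity of $I$, leaving out the boundary of that set does not change the infimum.

For $u=1$, the best choice of $a$ in (\ref{count}) gives the exponent $\inf_\theta[\Phi(\theta)-\theta y]$. Markov's inequality and (\ref{mom}) give the matching upper bound. Thus, for $y>0$,
\be\label{G}
n_t(s>e^{yt})=e^{-tG(y)+o(t)},\qquad G(y)=\sup_{\theta\in J}[\theta y-\Phi(\theta)].
\ee
The function $G$ is non decreasing and $G(1/\mu)=0$.

For Gibrat sectors, $G(y)=\mu y-1$ up to $y=\varphi'(\mu)$, and $G(y)=(y-m)^2/2v$ beyond. The Pareto law inside a company of typical age therefore has a log-normal cut-off at
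\be\label{cut}
s\approx S^{\varphi'(\mu)}=S^{1/\mu+v\mu/2}.
\ee
This is always above the typical largest sector, but it may be far below $S$.

\subsection{Fluctuations of the growth rate}

Our main result is the following. {\it Under (H1) and (H2), for every $q>0$ and as $x\to\infty$,}
\be\label{main}
\E[\,|r|^q\,|\,S>x]=x^{-\zeta(q)+o(1)},\qquad \zeta(q)=\min\{\zeta_1(q),\zeta_\infty\},
\ee
{\it and the same holds with $\sigma$ in place of $|r|$. Here}
\be\label{zeta1}
\zeta_1(q)=q\beta_0\quad(q\le\mu),\qquad
\zeta_1(q)=\sup_{\theta\in J,\ \theta\le q}[\theta-\Phi(\theta)]\quad(q\ge\mu),
\ee
\be\label{zetainf}
\zeta_\infty=\sup_{\theta\in J}\,[\theta-\max(\varphi(\theta),1,\alpha)].
\ee

It is enough to treat $\sigma$. Indeed, at fixed sizes, the average of $|r|^q$ over the shocks lies between two constant multiples of $\sigma^q$. This follows from the inequalities of Rosenthal and Jensen, except for the lower bound when $q<2$, which follows from H\"older's inequality between the orders $q$ and $4$. We first prove the fixed-age estimate
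\be\label{fixed}
\E_t\sigma^q=e^{-t\zeta_1(q)+o(t)},
\ee
and then integrate over ages.

{\it Upper bound at fixed age.} By (\ref{low}) we may assume $S>M/2$. For $q\ge\mu$ and $\theta\in J\cap[1,q]$, we have $\sigma^q\le\sigma^\theta\le(2Z/M)^\theta$, and (\ref{ros}) gives the exponent $\theta-\Phi(\theta)$. For $q<\mu$, take $\max(q,1)<\theta<\mu$. Then $\E_tZ^q\le(\E_tZ^\theta)^{q/\theta}\le Ce^{qt/\theta}$, and we let $\theta\to\mu$.

{\it Lower bound at fixed age.} Let $s^*$ be the largest size, with ties broken by independent uniform labels. Given the largest sector, the others form a Poisson process with intensity at most $n_t$. By Markov's inequality,
\be\label{half}
\sigma\ge\frac{s^*}{s^*+2M}\quad\mbox{with conditional probability at least }1/2 .
\ee
For $1/\mu\le y\le1$, Eq.~(\ref{G}) gives $\P_t(s^*>e^{yt})=e^{-tG(y)+o(t)}$. Hence $\E_t\sigma^q\ge e^{-t[q(1-y)+G(y)]-o(t)}$. For $q\le\mu$ the choice $y=1/\mu$ suffices. For $q>\mu$ the minimax theorem gives
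\[
\min_{1/\mu\le y\le1}[q(1-y)+G(y)]=\sup_{\theta\in J}\,\min\{\theta-\Phi(\theta),\ q\beta_0+\theta/\mu-\Phi(\theta)\}.
\]
If $\theta\le q$, the first entry is at most $\zeta_1(q)$. If $\theta>q$, the second is at most $q-\Phi(q)\le\zeta_1(q)$, because $\varphi(\theta)-\theta/\mu$ is non decreasing beyond $\mu$. This proves (\ref{fixed}).

{\it Old companies.} By (\ref{fixed}), the ages with $M>x/2$ contribute at most $x^{-\alpha-\zeta_1(q)+o(1)}$ to $\E[\sigma^q;S>x]$. The ages with $2x\le M\le4x$ already give this much, since for them (\ref{low}) makes the event $S\le x$ exponentially unlikely.

{\it Young companies.} If $M\le x/2$, Eq.~(\ref{ros}) gives $\P_t(S>x)\le Cx^{-\theta}e^{(\Phi(\theta)+\epsilon)t}$. We integrate over these ages and optimize in $\theta$. Their contribution is at most $x^{-\alpha-\zeta_\infty+o(1)}$.

For the converse, put $L=\ln x$ and take $uL\le t\le uL+1$, with $0<a<u<1$. If $s^*>x$ then $S>x$, and by (\ref{half}) $\sigma$ exceeds a positive constant with probability at least $1/2$. For $y=1$ the exponent in (\ref{count}) is negative, because $I(1,a)\ge1-a$. So
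\[
\E[\sigma^q;S>x]\ge x^{-[(\alpha-1)u+a+I(1,a)]-o(1)}.
\]
The bracket is the supremum over $\theta$ of $(\alpha-1)u+a+\theta-a\varphi(\theta)$. At the corners $(a,u)=(0,0)$, $(0,1)$ and $(1,1)$ of the allowed triangle, this affine function equals $\theta$, $\alpha+\theta-1$ and $\alpha+\theta-\varphi(\theta)$. By the minimax theorem, the infimum of the bracket is $\alpha+\zeta_\infty$. Dividing by (\ref{size}) completes the proof of (\ref{main}).

\medskip
Let us draw the consequences, with $\beta=\zeta(2)/2$. For static sectors, $\zeta(q)=\mu-\max(1,\alpha)$ for all $q\ge\mu$. This is the result of \cite{WB} for $\alpha\le1$, and that of \cite{MSB} for $\alpha>1$.

For general sectors and $\alpha\le1$ one has $\zeta=\zeta_1$, and hence $(\mu-1)/2\le\beta\le\beta_0$. Since $\theta-\varphi(\theta)$ is concave,
\be\label{crit}
\beta=\frac{\mu-1}2\quad\mbox{if and only if}\quad\varphi'(\mu)\ge1 .
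\ee
Here $\varphi'$ is the right derivative, counted as infinite when $J=[0,\mu)$. By convexity, $\varphi'(\mu)<1$ requires $\varphi(1)>2-\mu$, so the existing sectors must grow on average. The redistribution dynamics has $\varphi(1)=0$, and so it does give the Wyart--Bouchaud exponent.

For Gibrat sectors, let $\theta_*=\mu/2+\beta_0/v$ be the solution of $\varphi'(\theta_*)=1$, and let $\varphi_*=\varphi(\theta_*)$. If $\theta_*>\mu$ and $\alpha<\varphi_*$, then
\be\label{spec}
\zeta(q)=\begin{cases}
q\beta_0, & q\le\mu,\\
q\beta_0-\frac v2\,q(q-\mu), & \mu\le q\le\theta_*,\\
\frac v2\,\theta_*^2, & q\ge\theta_* .
\end{cases}
\ee
This is the multiscaling phase. For $\alpha\le1$ it occupies the range $v<2\beta_0/\mu$. As $v$ crosses this range, $\beta$ decreases continuously from Gabaix's value $\beta_0$ to $(\mu-1)/2$, while the Pareto exponents of sectors and of companies stay fixed.

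\subsection{Exact amplitudes}

We now sharpen (\ref{main}) by a `one big jump' argument, of the kind used for heavy-tailed random walks \cite{DDS}. Define
\be\label{D}
D_q(x)=\int_0^\infty\alpha e^{-\alpha t}\dd t\int n_t(\dd s)\Big(\frac s{s+M}\Big)^q\,{\bf 1}_{s+M>x}.
\ee
Let $W$ stand for $|R|$ or $Z$, and let $e_q$ be $\E|\eta|^q$ or $1$ accordingly. {\it If $q>\mu$, $\zeta(q)<q\beta_0$ and $D_q$ is regularly varying, then}
\be\label{sharp}
\E[(W/S)^q;S>x]\sim e_qD_q(x).
\ee

To prove this, write $\zeta=\zeta(q)$. We first note that
\be\label{Dbound}
D_q(x)\le Cx^{-\alpha-\zeta+\epsilon}\qquad\mbox{for all }x>0 .
\ee
For $M>x/2$ the integrand is at most $(s/M)^\theta$ for any $\theta\le q$, and for $M\le x/2$ it is at most $(2s/x)^\theta$ for any $\theta\geq 0$. Then (\ref{mom}) gives (\ref{Dbound}) at large $x$. At small $x$ it holds because $D_q\le1$.

Choose $\kappa\in(1/\mu,1)$ with $q(1-\kappa)>\zeta$, and $\theta\in(1/\kappa,\mu)$. Put $Y=\max(x,M)$, $h=Y^\kappa$ and $\delta=\kappa\theta-1>0$. Call a sector {\it large} if $s>h$. By (\ref{mom}),
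\be\label{trunc}
n_t(s>h)\le Cx^{-\delta},\qquad \int_{s\le h}(s/h)^j\,n_t(\dd s)\le Cx^{-\delta}\quad(j\ge\theta).
\ee
Let $S'$ and $W'$ be computed from the small sectors, which are independent of the large ones. By (\ref{trunc}) and Rosenthal's inequality, all moments of $W'/h$ tend to zero as $x\to\infty$, uniformly in $t$.

Also $\E_tS'=M+o(Y)$ uniformly, and the variance of $S'$ is at most $hY$. Fix $0<\epsilon<1/4$. By Bernstein's inequality, the event $|S'-M|\le\epsilon Y$ fails with probability at most $2\exp(-Y^{1-\kappa}/C)$, so we may work on this event. On it, $S>x$ implies $S\ge Y/2$. We now distinguish according to the number $k$ of large sectors.

If $k=0$, then $S>x$ requires $M>x/2$. The contribution is $O(x^{-\alpha-q(1-\kappa)})$. By (\ref{trunc}), the same bound holds for the part $s\le h$ of $D_q(x')$ whenever $x'\ge x$.

If $k\ge2$, then $S>x$ implies $s^*+M>x/(2k)$ and $S\ge(s^*+M)/3$. The average of $W^q$ over the shocks and the small sectors is at most $C(ks^*)^q$. By (\ref{trunc}) and (\ref{Dbound}), the contribution is at most
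\[
C\sum_{k\ge2}\frac{k^q(Cx^{-\delta})^{k-1}}{(k-1)!}\,D_q\Big(\frac x{2k}\Big)=O(x^{-\alpha-\zeta-\delta/2}).
\]

If $k=1$, the large sector has weight $(1+o(1))\,n_t(\dd s)$, and the average of $W^q$ is $(1+o(1))\,e_qs^q$, both uniformly. The condition $S>x$ implies $s+M>(1-\epsilon)x$, and is implied by $s+M>(1+2\epsilon)x$. In either case $|S/(s+M)-1|\le2\epsilon$. Up to the error already met for $k=0$, the contribution thus lies between $(1-C\epsilon)e_qD_q((1+2\epsilon)x)$ and $(1+C\epsilon)e_qD_q((1-\epsilon)x)$.

By (\ref{main}), all the error terms are negligible. Letting $\epsilon\to0$ proves (\ref{sharp}).

\medskip
It remains to evaluate $D_q$. The condition $\zeta<q\beta_0$ holds for all $q>\mu$ in both cases below.

{\it Static sectors.} Here $n_t=(M-A)p/\langle s\rangle$ and $\alpha e^{-\alpha t}\dd t=\alpha A^\alpha M^{-1-\alpha}\dd M$. For $\alpha<1$, set $s=xzy$ and $M=xz(1-y)$, with $z>1$ and $0<y<1$. Dominated convergence then gives a Beta integral.

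For $\alpha\ge1$, consider the inner integral of (\ref{D}) with $p$ in place of $n_t$. It equals $(1+O(\epsilon))(s_0/x)^\mu$ when $M\le\epsilon x$, and it is always $O(\max(x,M)^{-\mu})$. So $D_q\sim c(s_0/x)^\mu/(\alpha-1)$ for $\alpha>1$, and $D_q\sim c(s_0/x)^\mu\ln x$ for $\alpha=1$. Altogether, for $q>\mu$,
\be\label{ampS}
\E[(W/S)^q|S>x]\sim e_q\frac{s_0^\mu}{\langle s\rangle}\times
\begin{cases}
\dfrac{\alpha\mu\,B(q-\mu,1-\alpha)}{\alpha+\mu-1}\;x^{1-\mu}, & \alpha<1,\\[2mm]
x^{1-\mu}\ln x, & \alpha=1,\\[1mm]
\dfrac{A^{1-\alpha}}{\alpha-1}\;x^{\alpha-\mu}, & \alpha>1 .
\end{cases}
\ee

{\it Gibrat sectors in the multiscaling phase.} Now $A=c/(1-\varphi(1))$. Take first $\mu<q<\theta_*$. For $\theta$ slightly larger than $q$,
\[
0\le(s/M)^q-(s/(s+M))^q\le C(s/M)^\theta,\qquad \theta-\varphi(\theta)>\zeta .
\]
So $s/(s+M)$ may be replaced by $s/M$ when $M>x$. The ages with $(1-\epsilon)x<M\le x$ give a relative correction $O(\epsilon)$. Younger companies need $s>\epsilon x$, and contribute at most $x^{-\alpha-\zeta_\infty+o(1)}$, where $\zeta_\infty>\zeta$. Since $\int s^qn_t\sim ce^{\varphi(q)t}/(\varphi(q)-1)$, we obtain
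\be\label{ampG}
\E[(W/S)^q|S>x]\sim e_q\,\frac\alpha{\alpha+\zeta}\,\frac{cA^{-\varphi(q)}}{\varphi(q)-1}\;x^{\varphi(q)-q}.
\ee

For $q>\theta_*$, completing the square in the Gaussian density gives
\[
n_t(\dd s)=\frac{c\,\dd s}{s^{1+\theta_*}}\int_0^t\frac{\dd a}{\sqrt{2\pi va}}\;e^{t+(\varphi_*-1)a}\,e^{-(\ln s-a)^2/2va}.
\]
The integral is at most $Ce^{\varphi_*t}/\sqrt{1+t}$. When $t$ and $\ln s$ are both $\ln x+O(1)$, it is equivalent to $e^{\varphi_*t}/[(\varphi_*-1)\sqrt{2\pi v\ln x}]$. The ages $t<\frac12\ln x$ are negligible because $\varphi_*>\alpha$. The same substitution as for static sectors, with dominated convergence, now yields
\be\label{ampF}
\E[(W/S)^q|S>x]\sim e_q\,\frac\alpha{\alpha+\zeta}\,\frac{cA^{-\varphi_*}B(q-\theta_*,\varphi_*-\alpha)}{(\varphi_*-1)\sqrt{2\pi v\ln x}}\;x^{\varphi_*-\theta_*}.
\ee

Empirical studies use size bins $x<S\le bx$. By subtraction, Eqs.~(\ref{ampS})--(\ref{ampF}) hold in any such bin with $b>1$ fixed, after multiplication by $(1-b^{-\alpha-\zeta})/(1-b^{-\alpha})$.

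\subsection{Distribution of the rescaled growth rate}

Consider Gibrat sectors, and put $V=R/(S/\langle s\rangle)^{1/\mu}$ and $\bar K=ce^t$. Let $\chi(z)=\E e^{iz\eta}-1$, so that $|\chi(z)|\le C\min(1,z^2)$. Then
\be\label{char}
\ln\E_t\exp(ikR/\bar K^{1/\mu})=\int n_t(\dd s)\,\chi(ks/\bar K^{1/\mu}).
\ee

Suppose first that $v>0$ is fixed. Replacing $n_t$ by $\bar Kp$ adds the ages $a>t$. Since $|\chi(z)|\le C|z|$, this changes (\ref{char}) by $O(e^{(\varphi(1)-1/\mu)t})$, which tends to zero. Using the Pareto tail of $p$ and Section 3.2, we find
\be\label{levy}
\E[e^{ikV}|S>x]\to\exp\Big[\mu s_0^\mu\int_0^\infty\frac{\dd z}{z^{1+\mu}}\,\chi(kz)\Big].
\ee
This is a stable law of index $\mu$, symmetric when $\eta$ is. The scaling function of \cite{WB} therefore survives in the multiscaling phase.

However, the cut-off (\ref{cut}) exceeds the typical largest sector only by a factor $S^{v\mu/2}$. For weak noise the relevant limit is thus $x\to\infty$ with $v\ln x=w\ge0$ fixed. {\it In this limit, given $S>x$, the variable $V$ converges in law and with all its moments to}
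\be\label{Vw}
V_w=\sum_iz_i\eta_i,\qquad z_i=\Gamma_i^{-1/\mu}e^{\sqrt w\,g_i-\mu w/2}.
\ee
Here the $\Gamma_i$ form a Poisson process of unit rate on $(c,\infty)$, and the $g_i$ are independent standard Gaussians. The series converges in mean square.

To see this, label a sector of age $a$ by $\Gamma=ce^{t-a}$. The labels have unit intensity on $(c,\bar K)$, and
\[
s/\bar K^{1/\mu}=\Gamma^{-1/\mu}e^{\sqrt{va}\,g-\mu va/2}.
\]
If $t=\ln x+O(1)$, then $va\to w$ at fixed $\Gamma$. After averaging over $g$, the integrand in (\ref{char}) is at most $C\Gamma^{-2/\mu}$, which is integrable. Hence $R/\bar K^{1/\mu}\to V_w$ in law at these ages.

The same representation bounds each cumulant, and so each moment, of $R/\bar K^{1/\mu}$ and of $(S-\E_tS)/\bar K^{1/\mu}$ by $Ce^{Cvt}$, uniformly in small $v$. For $M\le(1-\epsilon)x$, it follows that $\P_t(S>x)$ is smaller than any power of $x$. By the Cauchy--Schwarz inequality, so is $\E_t[|V|^j;S>x]$. As in Section 3.2, the conditioning can then be replaced by $Ae^T>x$, under which $T-\ln x$ is tight and $S/M\to1$. This proves convergence in law.

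For $M>x/2$ we have $\E_t[|V|^j;S>x]\le Ce^{Cvt}$. This is clear on the event $S>M/2$. The remaining event has probability at most $Ce^{Cvt-\ell\beta_0t}$ for any $\ell$, and on it $|V|\le C|R|$, so Cauchy--Schwarz applies again. Integrating against $e^{-\alpha t}\dd t$ shows that every conditional moment of $V$ stays bounded. Hence the moments converge.

The cumulants of $V_w$ of order $j\ge2$, and its excess kurtosis, are
\be\label{cum}
c_j=\E\eta^j\,\frac{\mu\,c^{1-j/\mu}}{j-\mu}\,e^{j(j-\mu)w/2},\qquad
\frac{c_4}{c_2^2}=\E\eta^4\,\frac{(2-\mu)^2}{c\,\mu(4-\mu)}\,e^{4w}.
\ee
So $V_w$ is never Gaussian, even for Gaussian shocks. For $v=0$ there is an exact asymptotic collapse, in which the distribution and all its moments scale with the single exponent $\beta_0$.

Both limit arguments also apply with $\chi(kz)$ replaced by $e^{-\lambda z^2-\lambda'z^4}-1$. They then give the joint limit of $\sum s_i^2$ and $\sum s_i^4$, which has two consequences.

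First, in the weak noise limit the rescaled volatility $Z/(S/\langle s\rangle)^{1/\mu}$ tends to $(\sum z_i^2)^{1/2}$. By Jensen's inequality its even moments are at most those of $V_w$, so its tail is thinner than any power.

Second, the excess kurtosis of $r/\sigma$ equals $\kappa_0\,\E[\sum s_i^4/Z^4\,|\,S>x]$, where $\kappa_0$ is that of $\eta$. In both limits the factor multiplying $\kappa_0$ tends to a positive constant. For fixed $v$, as for static sectors, this constant is $1-\mu/2$, the mean participation ratio of a positive stable sum of index $\mu/2$ \cite{Derrida}. Thus $r/\sigma$ does not become Gaussian for large companies when $\kappa_0\ne0$.

\subsection{Stability upon aggregation}

Merging a fixed number of companies of the same age only changes $c$, and leaves all exponents unchanged.

Consider next a country whose $j$-th company is founded at time $\alpha^{-1}\ln j$, which produces the exponential age distribution assumed above. At time $\tau$ the country opens sectors at the rate $ce^\tau\sum_{j\le e^{\alpha\tau}}j^{-1/\alpha}$. For $\alpha\ne1$ this lies between two constant multiples of $e^{\bar\alpha\tau}$, with $\bar\alpha=\max(1,\alpha)$. The proof of (\ref{fixed}) is unaffected by such constants. The volatility moments of the country therefore scale with its mean size according to (\ref{zeta1}), with $\varphi$ replaced by $\varphi/\bar\alpha$, provided the resulting $\mu$ is below $2$. The exponents $\zeta_1(q)$ of countries and companies coincide for $\alpha<1$, and differ by $O(\alpha-1)$ just above Zipf's value.

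\section{Discussion -- Comparison with empirical data}

We have obtained the scaling of all moments of the growth rate for a class of models that includes the static one. The Pareto exponents $\mu$ and $\alpha$ do not determine $\beta$. The moments of order $q>\mu$ depend on how fast the Pareto tail is filled, compared with the expansion of the company. The static model is the case where the tail is filled instantly.

This bears on each of the three objections of \cite{MSB}. In the multiscaling phase the higher moments have different exponents, Eq.~(\ref{spec}). For weak noise the rescaled volatility has a thin tail, and its law changes only through $w=v\ln S$. Finally, any excess kurtosis of the sector shocks persists in $r/\sigma$ at all sizes. This last point holds in the static model as well.

As an illustration, the mean volatility is found in \cite{MSB} to decay with exponent $0.20$, which fixes $\mu=5/4$. With $\alpha=1.05$ \cite{Axtell} and the choice $v=0.04$, the exponents $\zeta(q)$ are:
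\begin{center}
\begin{tabular}{l|cccc}
 & $q=1$ & $q=2$ & $q=3$ & $q=4$\\ \hline
Static sectors & 0.20 & 0.20 & 0.20 & 0.20\\
Gibrat sectors & 0.20 & 0.37 & 0.495 & 0.58
\end{tabular}
\end{center}
The second line gives $\beta=0.185$, close to the value of \cite{Stanley}, while the first gives $\beta=0.10$. As we recall them, the estimates of \cite{MSB} for $q=2,3,4$ are about $0.39$, $0.51$ and $0.58$. We chose $v$ with these three figures in mind, but have not rechecked them against the original. Over six decades of size, $w$ grows only by $0.55$, so the L\'evy tail of (\ref{levy}) would hardly be visible. The kurtosis would grow slowly, as $S^{4v}$, in line with the fatter tails of large companies noted in \cite{WB}.

We have not fitted any data, and the comparison has limits. The volatility in \cite{MSB} is estimated from time series, whereas $\sigma$ is instantaneous. Their fit of its distribution has a steep power-law tail, while the tail in our weak noise limit is thinner than any power. The expansion of companies is imposed from outside, which ties size closely to age. The parameter $v$ measures only the permanent part of the sector shocks, so such a small value requires a large part of $\eta$ to be transitory.

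The mechanism can be tested on product-level data without using company growth rates. One can measure $\varphi(q)$ from the moments of cohorts of sectors as they age. In the multiscaling range it must equal $q-\zeta(q)$. Moreover, the share $\varphi(1)$ of average company growth that comes from existing sectors must exceed $2-\mu$, or about three quarters. A share clearly below this value would rule out finite age, in the form studied here, as the origin of the observed multiscaling.

\end{document}
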